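\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
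\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sm}{\mu^{1/2}}
\newcommand{\fac}{f^\e_{\mathrm{ac}}}
\newcommand{\flay}{f^\e_{\mathrm{lay}}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Diffusive limit of the non-cutoff VPB system for large data]{Diffusive Limit of the Non-cutoff Vlasov--Poisson--Boltzmann System for Large Ill-Prepared Data of Critical Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the diffusive limit of the two-species Vlasov--Poisson--Boltzmann system without angular cutoff in $\R^3$, for all $\gamma>-3$ and $0<s<1$, with no smallness assumption on the limiting fluctuation. The limiting datum is an arbitrary element of $H^{1/2}_xL^2_v$ with finite field energy. For small Knudsen number $\e$, the kinetic solution exists on any given compact subinterval of the lifespan of the two-fluid incompressible Navier--Stokes--Fourier--Poisson system, and it is global whenever the fluid solution is global. After subtraction of an explicit acoustic wave and an initial layer, it converges strongly and uniformly in time, and Ohm's law holds as a strong limit. For $H^1_x$ data without acoustic part we obtain the optimal rate $O(\e)$. No negative Sobolev norm is used.
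\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the Problem}

This paper concerns the limit $\e\to0$ in the two-species Vlasov--Poisson--Boltzmann (VPB) system
\begin{equation}\label{VPB}
\left\{\begin{aligned}
&\partial_tF_\pm+\frac1\e v\cdot\nabla_xF_\pm\mp\nabla_x\phi\cdot\nabla_vF_\pm=\frac1{\e^2}Q(F_++F_-,F_\pm),\\
&-\Delta_x\phi=\frac1\e\int_{\R^3}(F_+-F_-)\dd v,\qquad \phi\to0\ \text{ as }|x|\to\infty .
\end{aligned}\right.
\end{equation}
Here $F_\pm(t,x,v)$, with $x,v\in\R^3$, are the densities of ions and electrons, and $\e\in(0,1]$ is the Knudsen number. The collision operator is
\[
Q(F,G)=\iint_{\R^3\times\mathbb S^2}|v-v_*|^\gamma\,b(\cos\varpi)\big[F(v_*')G(v')-F(v_*)G(v)\big]\dd v_*\dd\varsigma ,
\]
where $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\varsigma$ and $\varpi$ is the angle between $\varsigma$ and $v-v_*$. The angular kernel is supported in $0<\varpi\le\pi/2$, and there $\sin\varpi\,b(\cos\varpi)$ is comparable to $\varpi^{-1-2s}$. We allow all
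\[
\gamma>-3,\qquad 0<s<1,
\]
and speak of hard potentials if $\gamma+2s\ge0$ and of soft potentials otherwise.

The perturbation theory of \eqref{VPB} rests on the estimates of Gressman--Strain \cite{GS}. For $\e=1$ it was developed by Duan--Liu \cite{DL} and Deng \cite{Deng}. Hydrodynamic limits of renormalized solutions for charged particles are treated by Ars\'enio--Saint-Raymond \cite{AS}. For strong solutions of VPB systems, the incompressible Navier--Stokes--Fourier--Poisson (NSFP) limit was studied in \cite{GJL,FJ,WZL}, and with convergence rates for one-species models in \cite{LYZ,LZ}.

The closest work on \eqref{VPB} is that of Xu--Zhou--Li \cite{XZL}. They obtained global solutions and the NSFP limit for the whole range of $\gamma$ and $s$. Their data are small in a weighted $H^N_{x,v}$ norm ($N\ge5$ for soft potentials, $N\ge2$ for hard ones) and also in $\dot H^{-\varrho}_x$ with $1<\varrho<3/2$, and the limit is taken by compactness. The results on the non-cutoff Vlasov--Maxwell--Boltzmann system \cite{JL,XZGW,LXZ} also concern small data.

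More is known when there is no field. Gallagher--Tristani \cite{GT} showed for hard spheres that the kinetic solution lives as long as the Navier--Stokes solution, whatever the size of the data. Gervais--Lods \cite{GL} extended this to collision operators with a spectral gap; see also Cao--Carrapatoso \cite{CC} for the non-cutoff equation. Carrapatoso--Gallagher--Tristani \cite{CGT} reached the critical space $H^{1/2}_x$, on the torus, for $\gamma+2s\ge0$ and for well-prepared data truncated at a frequency $\e^{-a}$ with $a<1/4$. In \cite[Remark 3]{CGT} they name the whole space, ill-prepared data and the range $\gamma+2s<0$ as expected extensions.

Our purpose is to prove a large-data theorem at critical regularity for the system \eqref{VPB}, in the whole space, for ill-prepared data and for all $\gamma$ and $s$.

\subsection{Notations}

The constants $C,\lambda>0$, and those implicit in $\lesssim$ and $\approx$, do not depend on $\e$ or on time. Constants that may depend on $\e$ are written $C_\e$. We use $|\cdot|$ and $\jb{\cdot,\cdot}$ in $L^2_v$, and $\|\cdot\|$ and $(\cdot,\cdot)$ in $L^2_x$ or $L^2_{x,v}$. Unless a subscript says otherwise, $\nabla$, $\Delta$, $H^r$ and $L^q$ refer to $x$, and functions of $(x,v)$ are regarded as $L^2_v$-valued. Mixed norms are written in the order $t,x,v$. A hat denotes the Fourier transform in $x$, with variable $\xi$. We put $D=-i\nabla$, $\jb a=(1+|a|^2)^{1/2}$ and $\chi=\mathbf 1_{\{|D|\le1/\e\}}$.

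Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. The letter $\zeta$ stands for any polynomial in $v$ times $\sm$. We use the conjugated velocity derivatives
\[
Z=\mu^{-1/2}\nabla_v\,\sm=\nabla_v-\frac v2,\qquad \partial^\alpha_\beta=\partial_x^\alpha Z^\beta .
\]
Let $V=N^s_\gamma$ be the anisotropic space of \cite{GS}, with norm
\[
|g|_V^2=|\jb v^{\gamma/2+s}g|^2+\iint_{d(v,v')\le1}(\jb v\jb{v'})^{\frac{\gamma+2s+1}2}\frac{|g(v)-g(v')|^2}{d(v,v')^{3+2s}}\dd v\dd v',
\]
where $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. Its dual is $V'$, and $\|\cdot\|_V$, $\|\cdot\|_{V'}$ are the norms of $L^2_xV$, $L^2_xV'$. Put $\vartheta=\max\{0,-\gamma-2s\}$. Then (see \cite{GS})
\begin{equation}\label{Vnorm}
|\jb v^{-\vartheta/2}g|+|\jb v^{\gamma/2}g|_{H^s_v}\lesssim|g|_V\lesssim|\jb v^{\gamma/2+s}g|_{H^s_v},\qquad |g|_{V'}\lesssim|\jb v^{\vartheta/2}g|\lesssim|\jb v^{\vartheta}g|_V .
\end{equation}
Multiplication by a function in $W^{1,\infty}_v$ is bounded on $V$, because $\{v':d(v,v')\le r\}$ has measure $O(r^3/\jb v)$ for $r\le1$.

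\subsection{Main Results}

Write $F_\pm=\mu+\e\sm f_\pm$ and $f=[f_+,f_-]$. Let $q_0=\mathrm{diag}(1,-1)$, $q_1=[1,-1]$, $q_2=[1,1]$, and $\cT(g,h)=\mu^{-1/2}Q(\sm g,\sm h)$. Define $L=L_1+L_2$ and $\Gamma$ by
\[
(L_1f)_\pm=-2\cT(\sm,f_\pm),\quad (L_2f)_\pm=-\cT(f_++f_-,\sm),\quad\Gamma_\pm(g,h)=\cT(g_++g_-,h_\pm).
\]
Set also
\[
n_f=\jb{f,q_1\sm},\quad G_f=\jb{f,vq_1\sm},\quad \phi_f=(-\Delta)^{-1}n_f,\quad\cF(g,h)=q_0\nabla\phi_g\cdot Zh .
\]
Then \eqref{VPB} becomes
\begin{equation}\label{eq}
\LL f:=\partial_tf+\frac1\e\big(v\cdot\nabla f+\nabla\phi_f\cdot v\,q_1\sm\big)+\frac1{\e^2}Lf=\frac1\e\Gamma(f,f)+\cF(f,f).
\end{equation}
The orthogonal projection onto $\ker L$ has the form
\begin{equation}\label{P}
\PP f=\Big\{\Big(\rho+u\cdot v+\theta\,\frac{|v|^2-3}2\Big)q_2+\frac n2\,q_1\Big\}\sm,\qquad n=n_f .
\end{equation}
We write $f^\perp=\PP^\perp f=f-\PP f$. We call $f$ macroscopic if $f^\perp=0$ and microscopic if $\PP f=0$.

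Two norms will be used. The first one lives at the scale of the fluid:
\[
\|f\|_{\cH^r}^2=\|f\|^2_{H^r_xL^2_v}+\|\nabla\phi_f\|^2_{H^r_x}.
\]
The second one lives at the scale of the mean free path. Let
\[
(N,K)=\begin{cases}(2,1),&\gamma+2s\ge0,\\ (4,|\gamma|/s),&\gamma+2s<0,\end{cases}
\qquad w_k=\jb v^{1+\vartheta+K(N-k)},\qquad
c_\alpha=\begin{cases}\e^{1/2},&\alpha=0,\\ \e^{|\alpha|-1/2},&\alpha\ne0.\end{cases}
\]
Note that $K\ge1+\vartheta$. Put
\[
\tn f^2=\sum_{|\alpha|+|\beta|\le N}c_\alpha^2\,\|w_{|\alpha|+|\beta|}\partial^\alpha_\beta f\|^2,
\]
and define $\tn f_V$ and $\tn f_{V'}$ in the same way from $\|\cdot\|_V$ and $\|\cdot\|_{V'}$. The energy and dissipation functionals are
\begin{align*}
\cE_\e(f)&=\tn f^2+\e\|\nabla\phi_f\|^2,\\
\cD_\e(f)&=\frac1{\e^2}\tn{f^\perp}_V^2+\frac1{\e^2}\sum_{2\le|\alpha|\le N}c_\alpha^2\|\partial^\alpha\PP f\|^2+\e\|\nabla\PP f\|^2+\e\|\nabla\phi_f\|^2 .
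\end{align*}
By a \emph{solution} we mean a distributional solution of \eqref{eq} which is continuous in time for the norm $\cE_\e^{1/2}$ and for which $\cD_\e(f)$ is integrable on compact time intervals.

Our first result holds for every Knudsen number.

\begin{theorem}[Global existence]\label{thm1}
Let $\gamma>-3$ and $0<s<1$. There is $\delta_0>0$ such that, if $\e\in(0,1]$ and $\|f_0\|^2_{\cH^{1/2}}+\cE_\e(f_0)\le\delta_0^2$, then \eqref{eq} has a unique global solution with datum $f_0$, and
\[
\sup_{t\ge0}\big\{\|f\|^2_{\cH^{1/2}}+\cE_\e(f)\big\}+\int_0^\infty\cD_\e(f)\dd t\lesssim\|f_0\|^2_{\cH^{1/2}}+\cE_\e(f_0).
\]
If $F_\pm\ge0$ initially, this remains true for all times.
\end{theorem}

The limit system is the two-fluid incompressible NSFP system with Ohm's law:
\begin{equation}\label{NSFP}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=-\tfrac12n\nabla\phi,&&\nabla\cdot u=0,\\
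&\partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=0,&&\rho+\theta=0,\\
&\partial_tn+\nabla\cdot j=0,&&-\Delta\phi=n,\\
&j=nu-\sigma\big(\nabla\phi+\tfrac12\nabla n\big),&&\omega=n\theta .
\end{aligned}\right.
\end{equation}
With $\mathsf A=(v\otimes v-\frac13|v|^2\mathrm{Id})q_2\sm$, $\mathsf B=\frac12(|v|^2-5)vq_2\sm$ and $\mathsf C=vq_1\sm$, the coefficients are
\[
\nu=\frac1{20}\sum_{i,l}\jb{L^{-1}\mathsf A_{il},\mathsf A_{il}},\qquad
\kappa=\frac1{15}\sum_i\jb{L^{-1}\mathsf B_i,\mathsf B_i},\qquad
\sigma=\frac13\sum_i\jb{L^{-1}\mathsf C_i,\mathsf C_i}.
\]
Let $\bar c=\sqrt{5/3}$. Let $\Pi_\pm$ be the Fourier multiplier which at frequency $\xi$ projects orthogonally onto
\[
\Big(1\pm\bar c\,\frac{v\cdot\xi}{|\xi|}+\frac{|v|^2-3}3\Big)q_2\sm ,
\]
and let $\Pi_0=\PP-\Pi_+-\Pi_-$. In the coordinates \eqref{P}, $\Pi_0$ keeps $n$, replaces $u$ by its Leray projection, and replaces both $\theta$ and $-\rho$ by $\frac35\theta-\frac25\rho$.

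Given $f_0\in\cH^{1/2}$, let $\bar f$ be the macroscopic function whose coordinates are the maximal strong solution of \eqref{NSFP} with $\bar f(0)=\Pi_0f_0$ (Lemma \ref{fluid}). Let $T^*\in(0,\infty]$ be its lifespan. We call an interval $I$ \emph{admissible} if
\[
I=[0,T]\ \text{ with }0<T<T^*,\qquad\text{or}\qquad I=[0,\infty)\ \text{ and }T^*=\infty .
\]
The acoustic wave and the initial layer are
\[
\fac=a_++a_-,\qquad a_\pm=e^{\mp i\bar ct|D|/\e+\nu_at\Delta}\Pi_\pm f_0,\qquad\nu_a=\frac{2\nu+\kappa}3,\qquad\flay=e^{-tL/\e^2}f_0^\perp .
\]
The next theorem is the main result of the paper.

\begin{theorem}[Hydrodynamic limit for large data]\label{thm2}
Let $\gamma>-3$ and $0<s<1$. Let $f_0\in\cH^{1/2}$ be arbitrary, and suppose that
\begin{equation}\label{hyp}
\|f_0^\e-f_0\|_{\cH^{1/2}}\to0,\qquad\cE_\e(f_0^\e)\to0\qquad\text{as }\e\to0 .
\end{equation}
Let $I$ be admissible. Then for all small $\e$, equation \eqref{eq} has a unique solution $f^\e$ on $I$ with datum $f_0^\e$. It preserves the nonnegativity of $F_\pm$ and satisfies
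\begin{equation}\label{thm2a}
\sup_I\cE_\e(f^\e)+\int_I\cD_\e(f^\e)\dd t\le C(f_0,I)\,\cE_\e(f_0^\e).
\end{equation}
As $\e\to0$,
\begin{gather}
\sup_I\|f^\e-\bar f-\fac-\flay\|_{\cH^{1/2}}\to0,\qquad\|\PP f^\e-\bar f\|_{L^4(I;L^6)}\to0,\label{thm2b}\\
\frac1\e\jb{f^\e-\flay,vq_1\sm}\to j,\quad\frac1\e\Big\langle f^\e-\flay,\Big(\frac{|v|^2}3-1\Big)q_1\sm\Big\rangle\to\omega\quad\text{in }L^2(I;H^{1/2}).\label{thm2c}
\end{gather}
If $T^*<\infty$, then $\liminf_{\e\to0}\|\nabla\PP f^\e\|_{L^4(0,T;L^2)}\to\infty$ as $T\uparrow T^*$.
\end{theorem}

\begin{theorem}[Convergence rate]\label{thm3}
In Theorem \ref{thm2}, suppose in addition that
\begin{equation}\label{hyp2}
\|f_0^\e-f_0\|_{\cH^0}=O(\e),\qquad\cE_\e(f_0^\e)=O(\e).
\end{equation}
Then, for every $\eta>0$ and all small $\e$,
\[
\sup_I\|f^\e-\bar f-\fac-\flay\|_{\cH^0}\le
\begin{cases}C\e&\text{if }\Pi_\pm f_0=0,\\ C_\eta\,\e^{1/2-\eta}&\text{in general,}\end{cases}
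\]
with constants depending on the data and on $I$. If $n_{f_0}\ne0$, the left-hand side is not $o(\e)$.
\end{theorem}

\begin{remark}
Hypothesis \eqref{hyp} does not restrict $f_0$. Since $\cE_\e(g)\le\e\,\cE_1(g)$, any fixed datum $f_0^\e=f_0$ with $\cE_1(f_0)<\infty$ satisfies \eqref{hyp} and \eqref{hyp2}, whatever its size. By density, every $f_0\in\cH^{1/2}$ is the limit of a family obeying \eqref{hyp}. If $f_0$ is macroscopic one may take $f_0^\e=\chi f_0$, the truncation at frequency $1/\e$. This family also satisfies \eqref{hyp2} when $f_0\in\cH^1$.
\end{remark}

\begin{remark}
The smallness assumptions of \cite[Theorems 1.1 and 1.2]{XZL} imply that of Theorem \ref{thm1}. We do not reprove their decay rates for the full solution, which use the negative Sobolev norm, or their $\e$-independent bounds on higher derivatives.

For $t>0$, \eqref{thm2b} gives $\|f^\e(t)-\bar f(t)\|\to\|e^{\nu_at\Delta}(\Pi_++\Pi_-)f_0\|$. So the acoustic corrector cannot be dropped. In particular, strong convergence to $\bar f$ in a global Sobolev norm, as stated in \cite[Theorem 1.3]{XZL}, requires $\nabla\cdot u_0=0$ and $\rho_0+\theta_0=0$.
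\end{remark}

\begin{remark}
If $f_{0,+}^\e=f_{0,-}^\e$, the field vanishes and \eqref{VPB} is the Boltzmann equation. Theorem \ref{thm2} then gives, for non-cutoff kernels, the three extensions proposed in \cite[Remark 3]{CGT}. Unlike \cite{CGT}, we require velocity weights and velocity derivatives of $f_0^\e$, though not of $f_0$.
\end{remark}

\subsection{Difficulties and Innovations}

\subsubsection{Separation of scales}
The factors $c_\alpha$ with $\alpha\neq0$ turn $\tn f$ into a Sobolev norm of $\e f$ in the variable $x/\e$. This norm is small even when $f$ is large. The central estimate, Proposition \ref{apriori}, is a criterion of Serrin type: $\cE_\e$ grows by at most a constant factor as long as a critical space-time norm of $\PP f$ stays bounded. The factor is independent of $\e$ and of the length of the time interval. At the fluid scale, every nonlinear term containing $f^\perp$ is then a small source, including the force term that loses a velocity derivative and a weight. Splitting frequencies at $1/\e$ is familiar from Danchin's work on the low Mach number limit \cite{Dan}, and $\e$-weighted higher norms also appear in \cite{CGT}.

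\subsubsection{Decay of the field}
As in \cite{Guo,DL,XZL}, we use weights that decrease with the order of differentiation, and we cancel $v\cdot\nabla\phi\,f$ by Guo's factor $e^{\pm\e\phi}$. For soft potentials this requires $\|\nabla\phi\|_{L^\infty}+\e\|\partial_t\phi\|_{L^\infty}\in L^1_t$. Wang \cite{Wang} observed for the Vlasov--Poisson--Landau system that $f_+-f_-$ and the field decay faster than $f$. We prove such a bound uniformly in $\e$, for large solutions, using only the critical norm of $\PP f$.

\subsubsection{Comparison with the fluid}
Following the viewpoint of \cite{GT}, we obtain the critical bound from the fluid solution. Soft potentials have no spectral gap, so we do not use spectral theory. We combine a Lyapunov functional at each frequency, in the spirit of \cite{DS}, with a first-order Hilbert expansion and the dispersion of sound waves.

\medskip
Section \ref{s2} contains the nonlinear estimates and Section \ref{s3} the a priori estimates. Theorem \ref{thm1} is proved in Section \ref{s4}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{s5}.

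\section{Nonlinear Estimates}\label{s2}

\subsection{Preliminary Lemmas}

The following known bounds are the only estimates on the collision operator that we take from the literature. They come from \cite[Sections 2, 6 and 8]{GS}, with the weights distributed as in \cite[Lemma 2.2]{DL}, and are collected for the whole range of $\gamma$ and $s$ in \cite[Lemmas 2.1--2.3]{XZL}.

\begin{lemma}\label{collision}
Let $w=\jb v^\ell$ with $\ell\ge0$. Then
\begin{gather}
\jb{Lg,g}\gtrsim|g^\perp|_V^2,\qquad\jb{w^2Lg,g}\ge\lambda|wg|_V^2-C|g|^2_{L^2(|v|\le C)},\label{coer}\\
|w\cT(\zeta,g)|_{V'}+|w\cT(g,\zeta)|_{V'}\lesssim|wg|_V,\label{Tzeta}\\
|w\cT(g,h)|_{V'}\lesssim|g|\,|wh|_V+|wg|\,|h|_V+\min\Big\{|g|_{H^2_v}|wh|_V,\ |g|\sum_{|\beta|\le2}|w\partial_v^\beta h|_V\Big\}.\label{tri}
\end{gather}
For hard potentials the last term of \eqref{tri} is absent.
\end{lemma}

Since $L=L_1$ on multiples of $q_1$, the second bound in \eqref{coer} also holds for $L_1$. By \eqref{tri}, $|wL_2g|_{V'}\lesssim|wg|$. Translation invariance of $Q$ gives the Leibniz rule
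\begin{equation}\label{leib}
Z\cT(g,h)=\cT(Zg,h)+\cT(g,Zh).
\end{equation}

\begin{lemma}\label{prelim}
{\rm(1)} For $1\le k\le N$,
\begin{equation}\label{interp}
|\jb v^{\vartheta/2}w_kZg|\lesssim|w_kZg|_V+|w_{k-1}g|_V .
\end{equation}
{\rm(2)} If $\PP\zeta=0$, the microscopic solution $L^{-1}\zeta$ of $Lg=\zeta$ satisfies $\jb v^\ell L^{-1}\zeta\in V$ for all $\ell$.

\noindent{\rm(3)} If $\PP h=0$ and $\ell\ge0$, then $\int_0^\infty|\jb v^\ell e^{-\tau L}h|_V^2\dd\tau\lesssim|\jb v^\ell h|^2$.
\end{lemma}

\begin{proof}
(1) For hard potentials this is contained in \eqref{Vnorm}. For soft potentials we use
\[
|h|_{H^1_v}\lesssim|\jb v^\ell h|_{H^s_v}+|\jb v^{-\ell s/(1-s)}h|_{H^{1+s}_v}
\]
(see \cite{CDL} and \cite[Lemma 2.9]{XZL}) with $h=\jb v^{|\gamma|/2}w_kg$ and $\ell=K(1-s)$. The right-hand side is then $|\jb v^{\gamma/2}w_{k-1}g|_{H^s_v}+|\jb v^{\gamma/2}w_kg|_{H^{1+s}_v}$. Now use \eqref{Vnorm} and $|\gamma|\ge\vartheta$. The terms produced by $\nabla_v-Z=v/2$ and by differentiating the weights are bounded by $|w_{k-1}g|_V$, because $K\ge1+\vartheta$.

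(2) The Lax--Milgram theorem and \eqref{coer} give $g=L^{-1}\zeta\in V$. For large $C$, the operator $L+C\mathbf 1_{|v|\le C}$ is coercive both on $V$ and on $\jb v^{-\ell}V$. Solve $(L+C\mathbf 1_{|v|\le C})g'=\zeta+C\mathbf 1_{|v|\le C}g$ in the latter space. Uniqueness in $V$ gives $g'=g$.

(3) The first bound in \eqref{coer} gives the case $\ell=0$. By the second bound the semigroup acts on $\jb v^{-\ell}L^2_v$, and $g=e^{-\tau L}h$ satisfies $\partial_\tau|\jb v^\ell g|^2+\lambda|\jb v^\ell g|_V^2\lesssim|g|_V^2$.
\end{proof}

The next lemma justifies the energy identities at top order. We write $k^\pm=\max\{\pm k,0\}$.

\begin{lemma}\label{transport}
On a bounded time interval, let $E(t,x)\in L^\infty W^{1,\infty}$, and let the real function $k\in L^\infty L^2\cap L^2L^2V$ satisfy
\[
\partial_tk+\e^{-1}v\cdot\nabla k+E\cdot\nabla_vk=H\in L^2L^2V'+L^1L^2 .
\]
Then $k$ is continuous in $L^2$, $\ddt\|k\|^2=2(H,k)$ and $\ddt\|k^-\|^2=-2(H,k^-)$.
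\end{lemma}

\begin{proof}
Multiply by a cutoff $\psi(v/R)$ and mollify in $(x,v)$. On bounded sets of velocities $V$ coincides with $H^s_v$ and the transport field is Lipschitz, so the commutator with the mollifier tends to $0$ in $L^2$ by Friedrichs' lemma. This proves the assertions for $\psi(v/R)k$ and for differences of two such functions. As $R\to\infty$ we have $\psi(v/R)k\to k$ in $L^2L^2V$, while $kE\cdot\nabla_v[\psi(v/R)]$ is $O(1/R)$ in $L^\infty L^2$.
\end{proof}

For a function $g$ of $x$ with values in a Hilbert space, put $[g]_m=\sum_{|\alpha|\le m}c_\alpha\|\partial^\alpha g\|$. The inequality $\|g\|^2_{L^\infty}\lesssim\|\nabla g\|\|\nabla^2g\|$ gives
\begin{equation}\label{agmon}
\e\|g\|_{L^\infty}\lesssim[g]_2 .
\end{equation}
We shall also use $\e c_\alpha\le c_{\alpha+e_i}\le c_\alpha$.

\begin{lemma}\label{product}
Let $\alpha=\alpha_1+\alpha_2$ and $m_i\ge\max\{|\alpha_i|,\min(1,|\alpha|)\}$, with $m_1+m_2\ge|\alpha|+2$. Then
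\[
\e c_\alpha\big\||\partial^{\alpha_1}g|\,|\partial^{\alpha_2}h|\big\|\lesssim[g]_{m_1}[h]_{m_2}.
\]
\end{lemma}

\begin{proof}
Let $\|g\|_{p,\e}=\sum_{i\le p}\e^i\|\nabla^ig\|$, so that $c_\alpha\|\partial^\alpha g\|_{p,\e}\lesssim[g]_{|\alpha|+p}$. Rescaling the Sobolev inequalities gives, for integers $p,q\ge0$,
\[
\big\||g||h|\big\|\lesssim\e^{-3/2}\|g\|_{p,\e}\|h\|_{q,\e}\ \ (p+q=2),\qquad
\big\||g||h|\big\|\lesssim\e^{-1/2}\|\nabla g\|_{p,\e}\|h\|_{q,\e}\ \ (p+q=1).
\]
If $\alpha_1,\alpha_2\ne0$, use the first inequality and $c_\alpha=\e^{1/2}c_{\alpha_1}c_{\alpha_2}$. Otherwise we may assume by symmetry that $\alpha_1=0$ and $m_1\ge1$. Then use the second inequality with $p\le m_1-1$ and $q\le m_2-|\alpha|$.
\end{proof}

\subsection{Estimates on the Nonlinear Terms}

From now on $\cE=\cE_\e(f)$, $\cD=\cD_\e(f)$, and
\[
\cQ=\cE^{1/2}\cD^{1/2}+\|\nabla\PP f\|\,\cE^{1/4}\cD^{1/4},\qquad\cB(T)^2=\sup_{[0,T]}\cE+\int_0^T\cD\dd t .
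\]
Until the end of Section \ref{s4} we write $n,G,\phi$ for $n_f,G_f,\phi_f$. From $\|\nabla^2\phi\|\approx\|n\|$ and $\|n\|^2\le\|\nabla\phi\|\|\nabla n\|$ we get
\begin{equation}\label{field}
\e^{1/2}\|\phi\|_{W^{1,\infty}}+\e^{1/2}\|\nabla\phi\|_{H^2}+[\nabla\phi]_N\lesssim\min\{\cE,\cD\}^{1/2}.
\end{equation}
Integration by parts in $v$ gives
\begin{equation}\label{PF}
\PP\cF(g,h)=-\Big\{\frac12n_h\nabla\phi_g\cdot v+\frac16(\nabla\phi_g\cdot G_h)(|v|^2-3)\Big\}q_2\sm,\qquad G_h=G_{h^\perp}.
\end{equation}
We first estimate the nonlinear terms at the scale of the mean free path.

\begin{lemma}\label{kinetic}
Let $k=|\alpha|+|\beta|\le N$ and $\alpha=\alpha_1+\alpha_2$. Then
\begin{gather}
\e\tn{\Gamma(g,h)}_{V'}\lesssim\tn g\,\tn h_V,\qquad\e\tn{\Gamma(g,\PP h)}_{V'}\lesssim\tn g_V\tn h,\label{k1}\\
\e c_\alpha\big\|w_k[\partial^\alpha,\nabla\phi_g]\cdot ZZ^\beta h\big\|_{V'}\lesssim\tn g\,\tn h_V,\label{k2}\\
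\e c_\alpha\big\|\partial^{\alpha_1}\nabla\phi\;\partial^{\alpha_2}\jb{f,\zeta}\big\|+\tn{\Gamma(f,f)}_{V'}\lesssim\cQ.\label{k3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{leib}, $\partial^\alpha_\beta\Gamma(g,h)$ is a sum of terms $\Gamma(\partial^{\alpha_1}_{\beta_1}g,\partial^{\alpha_2}_{\beta_2}h)$ with $\beta_1+\beta_2=\beta$. Apply \eqref{tri} with $w=w_k$. In each resulting product only one factor carries the weight. That factor may bear $k$ derivatives in all, and the other may bear $N$. So we use Lemma \ref{product} with $m_i=k-|\beta_i|$ for the weighted factor and $m_i=N-|\beta_i|$ for the other. Then $m_i\ge|\alpha|$ and $m_1+m_2=|\alpha|+N$, which settles the first two terms of \eqref{tri}.

For the third term we have $N=4$. The lower bounds on $m_1$ and $m_2$ required by Lemma \ref{product} add up to at most $|\alpha|+1$, so some $m_i$ exceeds its lower bound by at least $2$. We put the two extra velocity derivatives on that factor and replace $m_i$ by $m_i-2$. Converting $\partial_v$ into $Z$ costs nothing, since $K\ge1$. This proves the first bound in \eqref{k1}. The second follows in the same way from \eqref{Tzeta}.

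In \eqref{k2} at least one derivative $\partial_{x_i}$ falls on $\nabla\phi_g$. Apply Lemma \ref{product} with the multi-index $\alpha-e_i$, $m_1=N$ and $m_2=|\alpha|-1$. We have $[\nabla^2\phi_g]_N\lesssim\tn g$. By \eqref{interp}, the $V'$-valued function $w_kZZ^\beta h$ satisfies $[w_kZZ^\beta h]_{|\alpha|-1}\lesssim\tn h_V$.

The first term of \eqref{k3} is $\lesssim[\nabla\phi]_N[f]_N\lesssim\cD^{1/2}\cE^{1/2}$. By \eqref{k1}, the same bound holds for $\Gamma(f,f^\perp)+\Gamma(f^\perp,\PP f)$. It remains to estimate $c_\alpha\|\partial^\alpha(\PP f\otimes\PP f)\|$. For $|\alpha|\le1$ it is at most
\[
C\e^{1/2}\|\PP f\|_{L^6}\|\partial^\alpha\PP f\|_{L^3}\lesssim\|\nabla\PP f\|\big(\e\|\partial^\alpha\PP f\|^2\big)^{1/4}\big(\e\|\nabla\partial^\alpha\PP f\|^2\big)^{1/4}\lesssim\cQ .
\]
For $|\alpha|\ge2$, Moser's inequality and \eqref{agmon} bound it by $Cc_\alpha\|\PP f\|_{L^\infty}\|\nabla^{|\alpha|}\PP f\|\lesssim\cE^{1/2}\cD^{1/2}$.
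\end{proof}

We turn to the fluid scale, where always $r\in\{0,\frac12\}$. On a given time interval, define for macroscopic $g$
\[
\|g\|_{Y^r}=\big\||D|^{1/2}g\big\|_{L^4\cH^r}+\|\nabla\phi_g\|_{L^2H^2},\qquad Y=Y^{1/2}.
\]
Note that $\|\nabla g\|_{L^4L^2}\le\|g\|_Y$. For a source term $H$ put
\[
\|H\|_{\cS^r}=\e\|H^\perp\|_{L^2H^rV'}+\inf\Big\{\|R\|_{L^1\cH^r}+\big\|\jb{\e D}|D|^{-1}R'\big\|_{L^2H^r}\Big\},
\]
where the infimum is over macroscopic $R,R'$ with $\PP H=R+R'$ and $n_{R'}=0$. Finally let
\[
\cN(g,h)=\e^{-1}\PP^\perp\Gamma(g,h)+\cF(g,h).
\]
Since $\PP\Gamma(f,f)=0$, equation \eqref{eq} reads $\LL f=\cN(f,f)$.

\begin{lemma}\label{fluidnl}
For macroscopic $g,h$, on any time interval,
\begin{equation}\label{f1}
\|\cN(g,h)\|_{\cS^r}+\|\cN(h,g)\|_{\cS^r}\lesssim\|g\|_Y\|h\|_{Y^r}.
\end{equation}
For any $f$, on $[0,T]$,
\begin{equation}\label{f2}
\|\cN(f,f)-\cN(\PP f,\PP f)\|_{\cS^r}\lesssim\cB(T)^2,\qquad\|(1-\chi)\PP f\|_{Y^r}\lesssim\e^{1/2-r}\cB(T).
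\end{equation}
\end{lemma}

\begin{proof}
The product laws $\dot H^1\cdot\dot H^{1/2}\subset L^2$ and $\dot H^1\cdot\dot H^1\subset\dot H^{1/2}$ give
\begin{equation}\label{law}
\|ab\|_{H^r}\lesssim\big\||D|^{1/2}a\big\|_{H^{1/2}}\big\||D|^{1/2}b\big\|_{H^r}\lesssim\|a\|_{H^1}\|b\|_{H^1}.
\end{equation}
This extends to any bounded bilinear map between Hilbert spaces, since the Fourier transform of the product is dominated by $|\hat a|*|\hat b|$. The first inequality in \eqref{law} bounds the microscopic part in \eqref{f1}. By \eqref{PF}, the macroscopic part is bounded in $L^1\cH^{1/2}$ by $C\|\nabla\phi_g\|_{L^2H^2}\|\nabla\phi_h\|_{L^2H^2}$.

The difference in \eqref{f2} equals $\cN(f,f^\perp)+\e^{-1}\PP^\perp\Gamma(f^\perp,\PP f)$. By Lemma \ref{collision} and \eqref{law}, $\e$ times its microscopic part is bounded in $H^{1/2}V'$ by
\[
C\big(\|f\|_{H^1_xH^{N-2}_v}+\|\nabla\phi\|_{H^1}\big)\big(\|f^\perp\|_{H^1V}+\|Zf^\perp\|_{H^1V'}\big)\lesssim\e^{-1/2}\cE^{1/2}\cdot\e^{1/2}\cD^{1/2}.
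\]
Its macroscopic part is bounded in $\cH^{1/2}$ by $C\|\nabla\phi\|_{H^1}\|G\|_{H^1}\lesssim\cD$. This proves the first bound in \eqref{f2}. For the second,
\[
\big\|(1-\chi)|D|^{1/2}\PP f\big\|^2_{\cH^r}\lesssim\e^{2-2r}\|\nabla\PP f\|\|\nabla^2\PP f\|\lesssim\e^{1-2r}\cE^{1/2}\cD^{1/2},
\]
and $\|(1-\chi)\nabla\phi\|_{H^2}\lesssim\e\|\nabla^2n\|\lesssim\e^{1/2}\cD^{1/2}$.
\end{proof}

\section{The a Priori Estimates}\label{s3}

\subsection{Macroscopic Estimate}

At a frequency $\xi\ne0$ we have $\LL=\partial_t+\e^{-1}A+\e^{-2}L$, where
\[
Ag=iv\cdot\xi\,\big(g+|\xi|^{-2}n_gq_1\sm\big).
\]
The operator $A$ is skew-symmetric for the scalar product associated with $|g|_\xi^2=|g|^2+|\xi|^{-2}|n_g|^2$. Put $A_0=\PP A\PP$ and $A_1=\PP^\perp A\PP$. If $p\in\ker L$ has coordinates $(\rho,u,\theta,n)$, then $A_0p$ has coordinates $i\big(\xi\cdot u,\ \xi(\rho+\theta),\ \frac23\xi\cdot u,\ 0\big)$. Hence
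\begin{equation}\label{A01}
A_0=i\bar c|\xi|(\Pi_+-\Pi_-),\qquad A_1p=i(u\otimes\xi):\mathsf A+i\theta\,\xi\cdot\mathsf B+in\big(\tfrac12+|\xi|^{-2}\big)\xi\cdot\mathsf C .
\end{equation}
It follows that
\[
\Omega(p)^2:=|\xi|^2|p|^2+|\xi|^{-2}|n|^2\approx|A_1p|^2+|\xi|^2|\rho|^2 .
\]
Define
\[
\mathfrak d_\xi(g)=\frac{|g^\perp|_V^2}{\e^2}+\frac{\Omega(\PP g)^2}{\jb{\e\xi}^2},\qquad
\|g\|_{X^r}^2=\sup_t\|g\|^2_{\cH^r}+\iint\jb\xi^{2r}\mathfrak d_\xi(\hat g)\dd\xi\dd t,
\]
and $|H|_*=|\PP H|_\xi+\sum_\pm\sum_{|\beta|\le3}|\jb{H_\pm,v^\beta\sm}|$. The functions to which we apply the next lemma satisfy $\jb v^{1+\vartheta}g\in L^2_{\rm loc}V$, so all pairings in it make sense.

\begin{lemma}\label{linear}
There are Hermitian forms $\mathfrak e_\xi(g)\approx|g|_\xi^2$ such that, if $\LL g=H=H_1+H_2$ at frequency $\xi$, then
\begin{equation}\label{lyap}
\ddt\mathfrak e_\xi(g)+\lambda\mathfrak d_\xi(g)\le2\re\jb{H,g}_\xi+C\e|H_1|_*\mathfrak d_\xi(g)^{1/2}+C|H_2|_*|g|_\xi .
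\end{equation}
Consequently, for functions of $(t,x,v)$ on any interval starting at $t_0$,
\begin{equation}\label{X}
\|\chi\PP g\|_{Y^r}\lesssim\|g\|_{X^r}\lesssim\|g(t_0)\|_{\cH^r}+\|\LL g\|_{\cS^r}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{coer}, $\ddt|g|_\xi^2+\lambda\e^{-2}|g^\perp|_V^2\le2\re\jb{H,g}_\xi$. Let $p=\PP g$ and $\Theta=\e^{-1}\jb{\e\xi}|g^\perp|_V$. Suppose first that $H=0$. Then
\[
\e\partial_tp=-A_0p-\PP Ag^\perp,\qquad\e\partial_tg^\perp=-A_1p-\PP^\perp Ag^\perp-\e^{-1}Lg^\perp .
\]
We have $Ag^\perp=iv\cdot\xi g^\perp$, $|A_1A_0p|\lesssim|\xi|\Omega(p)$ and $|A_1\PP Ag^\perp|\lesssim\jb\xi^2|g^\perp|_V$. Therefore
\begin{align*}
\e\ddt\re\jb{A_1p,g^\perp}&\le-|A_1p|^2+C\Omega(p)\Theta+C\Theta^2,\\
\e\ddt\re(i\rho\,\xi\cdot\bar u)&\le-\tfrac12|\xi|^2|\rho|^2+C|A_1p|^2+C\Theta^2 .
\end{align*}
For small $\kappa_1>0$, the form $\mathfrak i=\re\jb{A_1p,g^\perp}+\kappa_1\re(i\rho\,\xi\cdot\bar u)$ thus satisfies $\e\ddt\mathfrak i\le-\lambda\Omega(p)^2+C\Theta^2$. Set
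\[
\mathfrak e_\xi=|g|_\xi^2+\kappa_2\,\e\jb{\e\xi}^{-2}\,\mathfrak i
\]
with $\kappa_2>0$ small. Since $\e\Omega(p)\le\jb{\e\xi}|p|_\xi$, this form is equivalent to $|g|_\xi^2$, and \eqref{lyap} holds for $H=0$.

A source $H_i$ adds to the derivative of $\e\jb{\e\xi}^{-2}\mathfrak i$ at most
\[
C|H_i|_*\Big(\frac{\e\,\Omega(p)}{\jb{\e\xi}}+\min\{|g^\perp|,|g^\perp|_V\}\Big)\lesssim|H_i|_*\min\big\{\e\mathfrak d_\xi^{1/2},|g|_\xi\big\}.
\]
This proves \eqref{lyap}. For the second inequality in \eqref{X}, take $H_1=H^\perp+R'$ and $H_2=R$, multiply by $\jb\xi^{2r}$ and integrate. For the first, note that $|\xi|^2|p|_\xi^2+\jb\xi^4|\xi|^{-2}|n|^2\lesssim\mathfrak d_\xi$ when $|\xi|\le1/\e$, and interpolate between $L^\infty_t$ and $L^2_t$.
\end{proof}

In the rest of this section, $f$ is a solution on $[0,T]$ with $\cB(T)\le\delta_*$. The constant $\delta_*\in(0,1]$ is small and depends only on the collision kernel.

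\subsection{Energy Estimate Without Weight}

Let
\[
\cE^0=\sum_{|\alpha|\le N}c_\alpha^2\int|\xi^\alpha|^2\mathfrak e_\xi(\hat f)\dd\xi,\qquad
\cD^0=\sum_{|\alpha|\le N}c_\alpha^2\int|\xi^\alpha|^2\mathfrak d_\xi(\hat f)\dd\xi .
\]
We have $\sum_\alpha c_\alpha^2|\xi^\alpha|^2\approx\e\jb\xi^2\jb{\e\xi}^{2N-2}$. Hence $\cE^0$ and $\cD^0$ are equivalent to the functionals obtained from $\cE$ and $\cD$ by deleting the weights and the terms with $\beta\ne0$. In particular \eqref{field} holds with $\cD^0$ in place of $\cD$.

\begin{lemma}\label{unweighted}
We have $\ddt\cE^0+\lambda\cD^0\lesssim\big(\cQ+\|\nabla\phi\|_{H^2}\cE^{1/2}\big)\cD^{1/2}$.
\end{lemma}

\begin{proof}
Apply \eqref{lyap} to $\partial^\alpha f$ with $H=H_1=\partial^\alpha\cN(f,f)$, for which $n_H=0$, and integrate in $\xi$. When $|\alpha|=N$, the term $\|\partial^\alpha f\|^2$ is differentiated by Lemma \ref{transport}; the rest of $\mathfrak e_\xi$ involves only velocity moments. By \eqref{k3}, the term with $|H|_*$ and the term $\e^{-1}c_\alpha^2(\partial^\alpha\Gamma(f,f),\partial^\alpha f^\perp)$ are $O(\cQ\cD^{1/2})$. Split the force term as
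\[
(\partial^\alpha\cF(f,f),\partial^\alpha f)=(\partial^\alpha\PP\cF(f,f),\partial^\alpha\PP f)+(\partial^\alpha\cF(f,\PP f),\partial^\alpha f^\perp)+(\partial^\alpha\cF(f,f^\perp),\partial^\alpha f^\perp),
\]
and multiply by $c_\alpha^2$.

The second term, and the first one if $|\alpha|\ge2$, are $O(\cQ\cD^{1/2})$ by \eqref{k3}. If $|\alpha|\le1$, \eqref{PF} bounds the first term by
\[
C\e\|\nabla\phi\|_{H^2}\|(n,G)\|_{H^1}\|\PP f\|_{H^1}\lesssim\|\nabla\phi\|_{H^2}\cD^{1/2}\cE^{1/2}.
\]
In the third term, the commutator $[\partial^\alpha,\nabla\phi]$ contributes $O(\cE^{1/2}\cD)$ by \eqref{k2}, and $\nabla\phi\cdot\nabla_v$ contributes zero. What is left is at most $Cc_\alpha^2\|\nabla\phi\|_{L^\infty}\|\jb v^{1/2}\partial^\alpha f^\perp\|^2\lesssim\cE^{1/2}\cD$, because $w_N=\jb v^{1+\vartheta}$.
\end{proof}

\subsection{Weighted Energy Estimate}

Let $w=w_k$. Let $\psi$ be a potential with $\nabla\psi\in L^\infty W^{1,\infty}$, $\partial_t\psi$ bounded and $\e\|\psi\|_{L^\infty}$ small. Suppose that
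\begin{equation}\label{model}
\partial_th+\e^{-1}v\cdot\nabla h-q_0\nabla\psi\cdot Zh+\e^{-2}Lh=H .
\end{equation}
Then $\tilde h=e^{q_0\e\psi/2}wh$ satisfies
\[
\big(\partial_t+\e^{-1}v\cdot\nabla-q_0\nabla\psi\cdot\nabla_v\big)\tilde h=e^{q_0\e\psi/2}w\big(H-\e^{-2}Lh\big)+q_0\Big(\frac\e2\partial_t\psi-\nabla\psi\cdot\frac{\nabla_vw}w\Big)\tilde h .
\]
By \eqref{Tzeta}, $|(wLh,(e^{q_0\e\psi}-1)wh)|\lesssim\e\|\psi\|_{L^\infty}\|wh\|_V^2$. So Lemma \ref{transport} and \eqref{coer} give
\begin{equation}\label{basic}
\ddt\|\tilde h\|^2+\frac\lambda{\e^2}\|wh\|_V^2\le\frac C{\e^2}\|\mathbf 1_{|v|\le C}h\|^2+C\mathfrak b_\psi\|wh\|^2+2(wH,e^{q_0\e\psi}wh),
\end{equation}
where $\mathfrak b_\psi=\|\nabla\psi\|_{L^\infty}+\e\|\partial_t\psi\|_{L^\infty}$. The same holds with $L_1$ in place of $L$.

A solution of \eqref{eq} conserves charge:
\begin{equation}\label{charge}
\e\partial_tn+\nabla\cdot G=0 .
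\end{equation}
Thus $\e\partial_t\phi=\Delta^{-1}\nabla\cdot G$, and
\begin{equation}\label{b}
\mathfrak b_\phi\lesssim\|\nabla\phi\|^{1/4}\|\nabla^3\phi\|^{3/4}+\|G\|^{1/2}\|\nabla G\|^{1/2}\lesssim\e^{-1/2}\cE^{1/2}.
\end{equation}

\begin{lemma}\label{weighted}
There is a functional $\widetilde\cE\approx\cE$ such that
\[
\ddt\widetilde\cE+\lambda\cD\lesssim\big(\|\nabla\PP f\|^4+\|\nabla\phi\|^2_{H^2}+\mathbf 1_{\vartheta>0}\,\mathfrak b_\phi\big)\cE .
\]
\end{lemma}

\begin{proof}
Let $h=\partial^\alpha_\beta f^\perp$ if $|\alpha|\le N-1$, and $h=\partial^\alpha f$ if $|\alpha|=N$. For $0\le l\le k\le N$ put
\[
\cE_{k,l}=\sum c_\alpha^2\|e^{q_0\e\phi/2}w_kh\|^2,\qquad\cD_{k,l}=\e^{-2}\sum c_\alpha^2\|w_kh\|_V^2,
\]
the sums being over $|\alpha|+|\beta|=k$, $|\beta|=l$. Since $N\ge2$, we have $\cE^0+\sum\cE_{k,l}\approx\cE$ and $\cD^0+\sum\cD_{k,l}\approx\cD$.

The function $f$ solves \eqref{model} with $\psi=\phi$ and $H=\e^{-1}\Gamma(f,f)-\e^{-1}\nabla\phi\cdot\mathsf C$. The function $f^\perp$ solves it with
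\[
H=\frac1\e\Gamma(f,f)+\cF(f,\PP f)-\PP\cF(f,f)+\frac1\e\Big\{\PP(v\cdot\nabla f^\perp)-\PP^\perp(v\cdot\nabla\PP f)-\nabla\phi\cdot\mathsf C\Big\}.
\]
Apply $\partial^\alpha_\beta$, use \eqref{basic} and multiply by $c_\alpha^2$. The terms on the right are estimated as follows.

\emph{Nonlinear terms.} By Lemma \ref{kinetic}, these and the commutator $[\partial^\alpha,\nabla\phi]\cdot Z$ contribute $O(\cQ\cD^{1/2})$. For $|\alpha|=N$ we use \eqref{k2} for the part of the commutator containing $f^\perp$, and \eqref{k3} for the part containing $\PP f$.

\emph{Linear sources.} For $|\alpha|\le N-1$,
\[
c_\alpha\big(\|\nabla\partial^\alpha f^\perp\|_V+\|\nabla\partial^\alpha\PP f\|\big)+[\nabla\phi]_N\lesssim(\cD^0)^{1/2}.
\]
Hence the linear sources contribute $O\big((\cD^0\cD_{k,l})^{1/2}\big)$.

\emph{The term with $\mathbf 1_{|v|\le C}$.} For $l=0$ it is $O(\cD^0)$. For $l\ge1$, interpolate $H^1_v$ between $L^2_v$ and $H^{1+s}_v$ on a ball. This bounds it by $\eta\cD_{k,l}+C_\eta\cD_{k-1,l-1}$ for any $\eta>0$.

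\emph{The commutator $[Z^\beta,L]$.} By \eqref{leib} it consists of terms $\cT(\zeta,Z^{\beta'}\cdot)$ and $\cT(Z^{\beta'}\cdot,\zeta)$ with $|\beta'|<|\beta|$. By \eqref{Tzeta} it contributes at most $C\sum_{k'<k}\sum_{l'}(\cD_{k',l'}\cD_{k,l})^{1/2}$.

\emph{The commutator $[Z^\beta,v\cdot\nabla]=\sum_i\beta_i\partial_{x_i}Z^{\beta-e_i}$.} By \eqref{interp} and $\e c_\alpha\le c_{\alpha+e_i}$,
\[
\frac{c_\alpha^2}\e\big\|\jb v^{-\vartheta/2}w_k\partial^{\alpha+e_i}_{\beta-e_i}f^\perp\big\|\,\big\|\jb v^{\vartheta/2}w_k\partial^\alpha_\beta f^\perp\big\|\lesssim(\cD_{k,l-1}+\cD^0)^{1/2}(\cD_{k,l}+\cD_{k-1,l-1})^{1/2}.
\]

Ordering the pairs $(k,l)$ lexicographically, we obtain
\[
\ddt\cE_{k,l}+\lambda\cD_{k,l}\lesssim\cD^0+\sum_{(k',l')<(k,l)}\cD_{k',l'}+\cQ\cD^{1/2}+\mathfrak b_\phi\cE_{k,l}.
\]
For hard potentials $\cE_{k,l}\lesssim\e^2\cD$, so \eqref{b} bounds the last term by $C\cE^{1/2}\cD$. Add these inequalities to Lemma \ref{unweighted} with successively smaller positive coefficients. Finally, for any $\eta>0$,
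\[
\big(\cQ+\|\nabla\phi\|_{H^2}\cE^{1/2}\big)\cD^{1/2}\le(\delta_*+\eta)\cD+C_\eta\big(\|\nabla\PP f\|^4+\|\nabla\phi\|^2_{H^2}\big)\cE .\qedhere
\]
\end{proof}

\subsection{Time Decay of the Field and Uniform Energy Estimate}

\begin{lemma}\label{decay}
Let $\gamma+2s<0$. If $\|f(0)\|_{\cH^0}\le M$ and $\|\PP f\|_{Y(0,T)}\le M$, then
\[
\|(f_+-f_-)(t)\|+\|\nabla\phi(t)\|\le C_M(1+t)^{-4},\qquad\int_0^T\mathfrak b_\phi\dd t\le C_M .
\]
\end{lemma}

\begin{proof}
Let $o=\frac12(f_+-f_-)q_1$, so that $\PP o=\frac12nq_1\sm$. The operator $\LL$ commutes with the exchange of the species. Hence
\[
\e\LL o=S:=\Gamma(f,o)+\e\cF(f,f-o).
\]
Both terms of $S$ are multiples of $q_1$ with zero mass, so $\PP S=0$. Let $\mathfrak e=\int\mathfrak e_\xi(\hat o)\dd\xi$ and $\mathfrak d=\int\mathfrak d_\xi(\hat o)\dd\xi$. Then \eqref{lyap} gives $\mathfrak e'+\lambda\mathfrak d\lesssim\|S\|_{V'}^2$, and
\begin{equation}\label{dlow}
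\mathfrak d\gtrsim\e^{-2}\|o^\perp\|_V^2+\|n\|^2+\|\nabla\phi\|^2+\|\chi\nabla n\|^2+\e^{-2}\|(1-\chi)n\|^2 .
\end{equation}
By Lemma \ref{collision} and \eqref{agmon},
\begin{align*}
\|\Gamma(f,o^\perp)\|_{V'}+\e\|\cF(f,f-o)\|_{V'}&\lesssim\|f\|_{L^\infty H^2_v}\|o^\perp\|_V+\e\|\nabla\phi\|\,\|\jb v^{\vartheta/2}Zf\|_{L^\infty}\lesssim\cE^{1/2}\mathfrak d^{1/2},\\
\|\Gamma(f,\PP o)\|_{V'}&\lesssim\|f^\perp\|_{L^\infty V}\|n\|+\|\PP f\|_{L^6}\|\chi n\|_{L^3}+\|\PP f\|_{L^\infty}\|(1-\chi)n\|\\
&\lesssim\cD^{1/2}\mathfrak e^{1/2}+\|\nabla\PP f\|\,\mathfrak e^{1/4}\mathfrak d^{1/4}+\cE^{1/2}\mathfrak d^{1/2}.
\end{align*}
Since $\cE\le\delta_*^2$, we get
\[
\mathfrak e'+\lambda\mathfrak d\le a(t)\mathfrak e,\qquad a=C\big(\|\nabla\PP f\|^4+\cD\big),\qquad\int_0^Ta\dd t\le C_M .
\]
In particular $\mathfrak e\le C_M$.

We now interpolate in the velocity weight, as in \cite{SG}. Since $w_0\ge\jb v^{4\vartheta}$,
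\[
\|o^\perp\|^2\le\|\jb v^{-\vartheta/2}o^\perp\|^{16/9}\|\jb v^{4\vartheta}o^\perp\|^{2/9}\lesssim(\e^2\mathfrak d)^{8/9}(\e^{-1}\cE)^{1/9}\lesssim\mathfrak d^{8/9}.
\]
With \eqref{dlow} this gives $\mathfrak e\lesssim\mathfrak d+\mathfrak d^{8/9}$, and hence $\mathfrak e^{9/8}\le C_M\mathfrak d$. So $\tilde{\mathfrak e}=\mathfrak e\exp(-\int_0^ta)$ satisfies $\tilde{\mathfrak e}'+C_M^{-1}\tilde{\mathfrak e}^{9/8}\le0$. Therefore $\mathfrak e\le C_M(1+t)^{-8}$, which is the first assertion.

As $\|G\|\lesssim\|o\|$ and $\|\nabla G\|\lesssim\cD^{1/2}$, \eqref{b} yields
\[
\mathfrak b_\phi\le C_M\big\{(1+t)^{-1}\|\nabla\phi\|_{H^2}^{3/4}+(1+t)^{-2}\cD^{1/4}\big\}.
\]
The second assertion follows by H\"older's inequality.
\end{proof}

Lemmas \ref{weighted} and \ref{decay} and Gronwall's inequality give the main a priori estimate.

\begin{proposition}\label{apriori}
Let $\gamma>-3$ and $0<s<1$. There is $\delta_*>0$, and for every $M$ there is $C_M$, both independent of $\e\in(0,1]$ and of $T$, with the following property. If a solution on $[0,T]$ satisfies $\cB(T)\le\delta_*$, $\|f(0)\|_{\cH^0}\le M$ and $\|\PP f\|_{Y(0,T)}\le M$, then
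\[
\cB(T)^2\le C_M\,\cE_\e(f(0)).
\]
\end{proposition}

\section{Global Existence}\label{s4}

\subsection{Local Existence}

The time of existence below may depend on $\e$, but the smallness threshold does not.

\begin{lemma}\label{local}
There are $C_1,\delta_1>0$, independent of $\e$, such that the following holds. If $\cE_\e(f_0)\le\delta_1^2/C_1$, then \eqref{eq} has a solution with datum $f_0$ and $\cE\le\delta_1^2$ on an interval $[0,\tau_\e]$ that does not depend on $f_0$. It preserves the nonnegativity of $F_\pm$. A solution with $\cE\le\delta_1^2$ coincides with every other solution having the same datum.
\end{lemma}

\begin{proof}
\emph{Step 1. The linear problem.} Put $\mathfrak N(g)=\sup_{[0,\tau]}\cE_\e(g)+\e^{-2}\int_0^\tau\tn g_V^2\dd t$. Let $g$ satisfy $\mathfrak N(g)\le\delta_1^2$ and the conservation law \eqref{charge}. Consider
\begin{equation}\label{iter}
\partial_tf+\frac1\e v\cdot\nabla f-\cF(g,f)+\frac1{\e^2}L_1f-\frac1\e\Gamma(g,f)=-\frac1{\e^2}L_2g-\frac1\e\nabla\phi_g\cdot\mathsf C,\qquad f(0)=f_0 .
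\end{equation}
A solution of \eqref{iter} satisfies \eqref{charge}, so $\|\partial_t\nabla\phi_f\|\le C_\e\|f\|$. Apply \eqref{basic}, with $L_1$ and $\psi=\phi_g$, to all $h=\partial^\alpha_\beta f$. By \eqref{k1} and \eqref{k2}, the term $\Gamma(g,f)$ and the force commutator contribute $O(\delta_1\e^{-2}\tn f_V^2)$, which is absorbed. The commutator $[Z^\beta,L_1]$ is absorbed by induction on $|\alpha|+|\beta|$, as in Lemma \ref{weighted}. After Young's inequality, all remaining terms are at most $C_\e(\cE_\e(f)+\cE_\e(g))$. Thus
\begin{equation}\label{iterbound}
\mathfrak N(f)\le Ce^{C_\e\tau}\big(\cE_\e(f_0)+C_\e\tau\delta_1^2\big)\le\delta_1^2
\end{equation}
if $C_1$ is large and $\tau=\tau_\e$ is small.

To construct $f$, add $\eta(-\Delta_{x,v}+\jb v^m)f$ to the left of \eqref{iter}, with $m$ large. We work in the Hilbert space with norm $\tn\cdot$. By \eqref{Vnorm} and Lemma \ref{kinetic}, the other terms have relative form bound zero with respect to the added operator, so the regularized parabolic problem is solvable there. The added term contributes at most $C_\e\eta\tn f^2$ to the right of the energy inequality. Hence the bound on $\sup\tn f^2+\e^{-2}\int\tn f_V^2$ is uniform in $\eta\le1$. A weak limit as $\eta\to0$ solves \eqref{iter}.

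\emph{Step 2. Contraction.} Let $f,f'$ correspond to $g,g'$. By \eqref{tri}, \eqref{agmon} and the $L^6\times L^3$ H\"older inequality,
\[
\|\Gamma(g-g',f')\|_{V'}+\e\|\cF(g-g',f')\|_{V'}\lesssim\|g-g'\|\,\e^{-1}\tn{f'}_V .
\]
Apply \eqref{basic} with $w=1$ to $f-f'$. We obtain
\[
\sup_{[0,\tau]}\|f-f'\|^2_{\cH^0}+\frac1{\e^2}\int_0^\tau\|f-f'\|_V^2\dd t\le Ce^{C_\e\tau}\int_0^\tau\Big(C_\e+\frac1{\e^2}\tn{f'}_V^2\Big)\|g-g'\|^2_{\cH^0}\dd t .
\]
For $\delta_1$ and $\tau_\e$ small, the iterates starting from $0$ therefore converge. Their limit solves \eqref{eq} and satisfies \eqref{iterbound}. It is continuous in the norm $\cE_\e^{1/2}$ by Lemma \ref{transport}. The last inequality needs smallness only of $\cE_\e(g)$, so with Gronwall's inequality it also gives uniqueness.

\emph{Step 3. Nonnegativity.} Suppose that $\sm+\e g_\pm\ge0$ and $\sm+\e f_{0,\pm}\ge0$. Put $\Phi=\sm+\e f_\pm$ and $\Psi=2\sm+\e(g_++g_-)\ge0$. Then \eqref{iter} reads
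\[
\partial_t\Phi+\e^{-1}v\cdot\nabla\Phi\mp\nabla\phi_g\cdot Z\Phi=\e^{-2}\cT(\Psi,\Phi).
\]
We have $\jb{\cT(\Psi,\Phi^+),\Phi^-}\ge0$, since only the gain term contributes. (For $\Phi\in C_c^\infty$ this is clear for $(\Phi-\eta)^+$ and $(\Phi+\eta)^-$, whose supports are disjoint. The general case follows because truncation is continuous on $V$.) By Lemma \ref{collision} and the smallness of $\delta_1$,
\[
-\jb{\cT(\Psi,\Phi),\Phi^-}\le\jb{\cT(\Psi,\Phi^-),\Phi^-}\le C|\Phi^-|^2 .
\]
Apply Lemma \ref{transport} to $k=\jb{x/R}^{-2}e^{\pm\e\phi_g/2}\Phi$. As $\Phi^-\le\e|f_\pm|$, the derivative of the spatial weight contributes $O(1/R)$, and $\ddt\|k^-\|^2\le C_\e\|k^-\|^2+C_\e/R$. Letting $R\to\infty$ gives $\Phi\ge0$. So all iterates, and their limit, have $F_\pm\ge0$.
\end{proof}

From now on we assume $\delta_*^2\le\delta_1^2/C_1$. A solution can then be continued, uniquely, as long as $\cB\le\delta_*$.

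\subsection{Proof of Global Existence}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $d_0^2=\|f_0\|^2_{\cH^{1/2}}+\cE_\e(f_0)$, and let $\eta\in(0,1]$. Consider the largest interval on which $\cB\le\delta_*$ and $\|\PP f\|_Y\le\eta$. There Proposition \ref{apriori} with $M=1$ gives $\cB\lesssim d_0$. By \eqref{X} and Lemma \ref{fluidnl},
\[
\|f\|_{X^{1/2}}+\|\PP f\|_Y\lesssim\|f_0\|_{\cH^{1/2}}+\|\PP f\|_Y^2+\cB^2+\cB\lesssim d_0+\eta\|\PP f\|_Y .
\]
Fix $\eta$ so small that the last term is absorbed. If $\delta_0$ is small enough, both bootstrap bounds are improved by a factor $2$. By Lemma \ref{local} the solution is global, and the stated estimate follows.
\end{proof}

\section{Limit to the Two-fluid Incompressible NSFP System with Ohm's Law}\label{s5}

In this section $u,\theta,n,\phi,j,\omega$ refer to the solution of \eqref{NSFP}. We put $U=(u,\theta,n,\nabla\phi)$ and $W=U\otimes U$.

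\subsection{The Limiting System}

The next lemma is the Fujita--Kato theory \cite{FK} for \eqref{NSFP}. For the Navier--Stokes equations, the statement about global solutions is classical; see \cite{GIP}.

\begin{lemma}\label{fluid}
For $f_0\in\cH^{1/2}$, system \eqref{NSFP} has a unique maximal solution $\bar f\in C([0,T^*);\cH^{1/2})$ with $\nabla\bar f\in L^2_{\rm loc}([0,T^*);H^{1/2})$ and $\bar f(0)=\Pi_0f_0$. If $T^*<\infty$, then $\|\nabla\bar f\|_{L^4(0,T^*;L^2)}=\infty$. On every admissible interval $I$,
\begin{equation}\label{fl1}
\Big(\int\jb\xi\sup_I|\hat U|^2\dd\xi\Big)^{1/2}+\|(\nabla U,\nabla\phi)\|_{L^2H^{1/2}}+\|\bar f\|_Y<\infty .
\end{equation}
If $f_0\in\cH^1$, then also $U\in L^\infty(I;H^1)$ and $\nabla U\in L^2(I;H^1)$.
\end{lemma}

\begin{proof}
With $\mathcal P$ the Leray projection, the equations are
\begin{gather*}
(\partial_t-\nu\Delta)u=-\mathcal P\big(\nabla\cdot(u\otimes u)+\tfrac12n\nabla\phi\big),\qquad(\partial_t-\kappa\Delta)\theta=-\nabla\cdot(u\theta),\\
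\big(\partial_t-\tfrac\sigma2\Delta+\sigma\big)n=-\nabla\cdot(nu).
\end{gather*}
Make the energy estimate at each frequency, with the weight $1+|\xi|^{-2}$ for $n$. By \eqref{law}, it bounds the left-hand side of \eqref{fl1} by a constant times
\[
\|f_0\|_{\cH^{1/2}}+\|W\|_{L^2H^{1/2}}+\|n\nabla\phi\|_{L^1H^{1/2}}\lesssim\|f_0\|_{\cH^{1/2}}+\|\bar f\|_Y^2 .
\]
The $Y$ norm of the free evolution is small on short intervals. So the contraction principle in $Y$ gives a unique maximal solution, and $\|\bar f\|_{Y(0,T^*)}=\infty$ if $T^*<\infty$.

The solution satisfies
\begin{gather*}
\ddt\big(\|u\|^2+\tfrac12\|\nabla\phi\|^2\big)+2\nu\|\nabla u\|^2+\sigma\|\nabla\phi\|^2+\tfrac\sigma2\|n\|^2=0,\\
\ddt\|\theta\|^2+2\kappa\|\nabla\theta\|^2=0,\qquad\ddt\|n\|^2+\sigma\|\nabla n\|^2+2\sigma\|n\|^2=0 .
\end{gather*}
These identities bound all parts of $\|\bar f\|_{Y(0,T^*)}$ except $\|\nabla\bar f\|_{L^4L^2}$, which proves the blow-up criterion.

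Let $T^*=\infty$ and $U'=(u,\theta,n)$. Then $U'\in L^4(\R_+;\dot H^{1/2})$. So there is $t_0$ for which $\|U'(t_0)\|_{\dot H^{1/2}}$ and $\|\nabla\phi\|_{L^2(t_0,\infty;H^2)}$ are as small as we please. Moreover
\[
\ddt\|U'\|^2_{\dot H^{1/2}}+\lambda\|U'\|^2_{\dot H^{3/2}}\lesssim\|U'\|_{\dot H^{1/2}}\big(\|U'\|^2_{\dot H^{3/2}}+\|\nabla\phi\|^2_{H^2}\big).
\]
A continuity argument gives $U'\in L^\infty\dot H^{1/2}\cap L^2\dot H^{3/2}$ on $[t_0,\infty)$. Hence $\|\bar f\|_{Y(\R_+)}<\infty$, and \eqref{fl1} follows. The last assertion follows by Gronwall's inequality from
\[
\ddt\|\nabla U'\|^2+\lambda\|\nabla^2U'\|^2\lesssim\|\nabla U'\|^6+\|n\|^2\|\nabla\phi\|^2_{H^2}.\qedhere
\]
\end{proof}

Since $n\nabla\phi=-\nabla\cdot(\nabla\phi\otimes\nabla\phi-\frac12|\nabla\phi|^2\mathrm{Id})$, the equations also give
\begin{equation}\label{dtU}
|\partial_t\hat U|\lesssim\jb\xi|\hat\Xi|,\qquad\text{where }\ \Xi=(W,\nabla\bar f,\nabla\phi,\nabla a_+,\nabla a_-).
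\end{equation}
By \eqref{fl1}, \eqref{law} and the heat estimate, $\Xi$ is bounded in $L^2(I;H^{1/2})$ and $\|\fac\|_Y\lesssim\|f_0\|_{\cH^{1/2}}$, uniformly in $\e$. The heat semigroup contracts $L^q$, so the Strichartz estimate for the wave equation \cite{KT}, rescaled in time, gives
\begin{equation}\label{str}
\|\fac\|_{L^p(\R_+;L^q)}\le C_p\,\e^{1/p}\|\PP f_0\|_{\dot H^{2/p}},\qquad\frac1p+\frac1q=\frac12,\quad2<p<\infty .
\end{equation}

\subsection{Approximate Solutions and Stability}

Put
\[
m=\bar f+\fac,\qquad\cK(t,\xi)=|\xi||\hat\Xi|+|\partial_t\hat U|+|\xi|^{-1}|\partial_t\hat W| .
\]

\begin{lemma}\label{approx}
There is a corrector $z$ such that $|\jb v^\ell\hat z|_V\le C_\ell|\hat\Xi|$ for all $\ell$, and
\begin{equation}\label{zmom}
n_z=0,\qquad\jb{z,vq_1\sm}=j,\qquad\big\langle z,\big(\tfrac13|v|^2-1\big)q_1\sm\big\rangle=\omega,
\end{equation}
with the following property. Let $J$ be the Fourier cutoff to a symmetric subset of $\{|\xi|\le1/\e\}$, let $h(x,v)$ be microscopic, and let
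\begin{equation}\label{g}
g=J\big(m+\e z+e^{-tL/\e^2}h\big).
\end{equation}
Then
\begin{equation}\label{res}
\begin{split}
\|\LL g-\cN(m,m)\|_{\cS^r}\lesssim{}&\e\|\jb\xi^rJ\cK\|_{L^2_{t,\xi}}+\e\|\jb v^{1+\vartheta}h\|_{H^{r+1}}+\e\|m\|_Y^2+\|\fac\otimes(\bar f,\fac)\|_{L^2H^r}\\
&+\|(1-J)W\|_{L^2H^r}+\|(1-J)(n\nabla\phi)\|_{L^1H^r}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We identify $A$, $A_0$ and $A_1$ with the corresponding Fourier multipliers.

\emph{Step 1. The fluid part.} Let $S=\Gamma(\bar f,\bar f)$ and $R=\PP\cF(\bar f,\bar f)=-\frac12n\nabla\phi\cdot vq_2\sm$. Put
\[
y=L^{-1}(S-A_1\bar f).
\]
For small $\tau$, the functions $\mu\exp(\tau\mu^{-1/2}\bar f_\pm)$ are Maxwellians with a common velocity and temperature, so the collision term vanishes on them. At order $\tau^2$ this gives the classical identity $L^{-1}S=\frac12\PP^\perp(\mu^{-1/2}[\bar f_+^2,\bar f_-^2])$. Using \eqref{A01}, Gaussian integration and the rotation invariance of $L$, we find
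\begin{gather*}
\tfrac12\jb{y,\mathsf A}=u\otimes u-\tfrac13|u|^2\mathrm{Id}-\nu(\nabla u+\nabla u^T),\qquad\tfrac12\jb{y,\mathsf B}=\tfrac52(u\theta-\kappa\nabla\theta),\\
\jb{y,\mathsf C}=j,\qquad\big\langle y,\big(\tfrac13|v|^2-1\big)q_1\sm\big\rangle=\omega .
\end{gather*}
The coordinates of $\PP Ay$ are $\big(0,\frac12\nabla\cdot\jb{y,\mathsf A},\frac13\nabla\cdot\jb{y,\mathsf B},\nabla\cdot\jb{y,\mathsf C}\big)$. Thus \eqref{NSFP} says that
\[
A_0\bar f=0,\qquad\partial_t\bar f=\Pi_0(R-\PP Ay).
\]
Define $\pi$ in the range of $\Pi_++\Pi_-$ by $A_0\pi=(\Pi_++\Pi_-)(R-\PP Ay)$. Then
\[
\LL\big(\bar f+\e(y+\pi)\big)=\e^{-1}S+R+\PP^\perp A(y+\pi)+\e\partial_t(y+\pi).
\]
By Lemma \ref{prelim}(2), $\hat y$ is a linear function of $(\hat W,\widehat{\nabla\bar f},\widehat{\nabla\phi})$ with values in $\jb v^{-\ell}V$, bounded uniformly in $\xi$. The same is true of $\hat\pi$, because $R$ is a divergence of components of $W$. Moreover $\hat\pi$ depends only on $(\hat W,\widehat{\nabla\bar f})$, because $\Pi_\pm$ vanish on multiples of $q_1$.

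\emph{Step 2. The acoustic part.} Let $y_\pm=-L^{-1}A_1a_\pm$, which is a multiple of $q_2$. The range of $\Pi_\pm$ is spanned by the element $p$ with coordinates $(1,\pm\bar c\,\xi/|\xi|,\frac23,0)$. For it,
\[
|p|^2=\tfrac{20}3,\qquad\jb{L^{-1}A_1p,A_1p}=\big(\tfrac83\nu\cdot\tfrac53+5\kappa\cdot\tfrac49\big)|\xi|^2=\nu_a|\xi|^2|p|^2 .
\]
By skew-symmetry of $A$, it follows that $\Pi_\pm Ay_\pm=-\nu_a\Delta a_\pm$. Define $\pi_\pm$ in the range of $\PP-\Pi_\pm$ by
\[
(A_0\mp i\bar c|D|)\pi_\pm=-(\PP-\Pi_\pm)Ay_\pm .
\]
Then $\pi_\pm$ is a multiple of $q_2$, $|\hat\pi_\pm|\lesssim|\xi||\hat a_\pm|$, and
\[
\LL\big(a_\pm+\e(y_\pm+\pi_\pm)\big)=\PP^\perp A(y_\pm+\pi_\pm)+\e\partial_ty_\pm+\e\nu_a\Delta\pi_\pm .
\]
Set $z=y+\pi+\sum_\pm(y_\pm+\pi_\pm)$. It satisfies the stated bound and \eqref{zmom}. Also $\LL(m+\e z)=\e^{-1}S+R+\cR$, where
\[
\cR^\perp=\PP^\perp(v\cdot\nabla z)+\e\partial_tz^\perp,\qquad\PP\cR=\e\partial_t\pi+\e\nu_a\Delta(\pi_++\pi_-),\qquad n_\cR=0 .
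\]
For $|\xi|\le1/\e$ we have $\e|\partial_t\hat a_\pm|\lesssim|\xi||\hat a_\pm|$, and hence $\e|\hat\cR^\perp|_{V'}+|\xi|^{-1}|\PP\hat\cR|\lesssim\e\cK$. So $J\cR$ gives the first term of \eqref{res}. The error $(1-J)(\e^{-1}S+R)$ gives the last two terms.

\emph{Step 3. The initial layer.} Let $h^\e=e^{-tL/\e^2}h$, so that $\LL h^\e=\e^{-1}v\cdot\nabla h^\e$. By \eqref{Vnorm} and Lemma \ref{prelim}(3),
\[
\|v\cdot\nabla h^\e\|_{L^2H^rV'}\lesssim\e\|\jb v^{1+\vartheta}h\|_{H^{r+1}}.
\]
The norm $\|\PP(v\cdot\nabla h^\e)\|_{\cH^r}$ is bounded by finitely many terms $\|\jb{h^\e,\zeta}\|_{H^{r+1}}$ with $\PP\zeta=0$. By self-adjointness of $L$ and Lemma \ref{prelim}(3),
\[
\frac1\e\int_0^\infty\|\jb{h^\e,\zeta}\|_{H^{r+1}}\dd t\le\e\int_0^\infty\|e^{-\tau L/2}h\|_{H^{r+1}}|e^{-\tau L/2}\zeta|\dd\tau\lesssim\e\|\jb v^{\vartheta/2}h\|_{H^{r+1}}.
\]
This gives the second term of \eqref{res}.

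\emph{Step 4. The interactions.} The acoustic wave carries no charge. So by \eqref{PF},
\[
\cN(m,m)-\e^{-1}S-R=\e^{-1}\PP^\perp\big\{\Gamma(\fac,m)+\Gamma(\bar f,\fac)\big\}+\PP^\perp\cF(m,m).
\]
With \eqref{law}, this gives the third and fourth terms of \eqref{res}.
\end{proof}

\begin{proposition}\label{stab}
Let $f$ be a solution on $[0,T]$, $T<T^*$, with $\|\PP f\|_Y\le M$ and $\|m\|_Y\le M$. Let $g$ be given by \eqref{g}. Then, with $C_M$ independent of $\e$ and $T$,
\begin{equation}\label{stabest}
\begin{split}
\|f-g\|_{X^r}+\|\PP f-m\|_{Y^r}\le C_M\big\{&\|(f-g)(0)\|_{\cH^r}+\|\PP g-m\|_{Y^r}\\
&+\|\LL g-\cN(m,m)\|_{\cS^r}+\e^{1/2-r}\cB(T)+\cB(T)^2\big\}.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $d$ be the sum of the last four terms in the braces. Since $\chi g=g$,
\begin{align*}
\PP f-m&=\chi\PP(f-g)+(1-\chi)\PP f+(\PP g-m),\\
\LL(f-g)&=\cN(\PP f,\PP f-m)+\cN(\PP f-m,m)+\big\{\cN(f,f)-\cN(\PP f,\PP f)\big\}+\big\{\cN(m,m)-\LL g\big\}.
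\end{align*}
On a subinterval $I'=[t_0,t_1]$, \eqref{X} and Lemma \ref{fluidnl} therefore give
\[
\|f-g\|_{X^r(I')}+\|\PP f-m\|_{Y^r(I')}\lesssim\|(f-g)(t_0)\|_{\cH^r}+d+\big(\|\PP f\|_{Y(I')}+\|m\|_{Y(I')}\big)\|\PP f-m\|_{Y^r(I')}.
\]
The norm $Y$ is the sum of an $L^4_t$ norm and an $L^2_t$ norm. So $[0,T]$ splits into subintervals on which the last term can be absorbed, and their number is bounded in terms of $M$. Iterating over them gives \eqref{stabest}.
\end{proof}

For $g$ as in \eqref{g} we record that
\begin{equation}\label{errs}
g(0)=J(\PP f_0+h)+\e Jz(0),\qquad\PP g-m=(J-1)m+\e J\PP z .
\end{equation}

\subsection{Convergence to the Limiting System}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1. The bootstrap interval.} Choose $M\ge1+\|f_0\|_{\cH^0}+\sup_\e\|m\|_{Y(I)}$; this is possible by Lemma \ref{fluid}. For small $\e$, Lemma \ref{local} gives a local solution $f^\e$. Let $T_\e>0$ be the supremum of those $t\in I$ for which the solution exists on $[0,t]$ with
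\begin{equation}\label{boot}
\cB(t)\le\delta_*,\qquad\|\PP f^\e\|_{Y(0,t)}\le M .
\end{equation}
By Proposition \ref{apriori} and \eqref{hyp},
\begin{equation}\label{Bsmall}
\sup_{t<T_\e}\cB(t)^2\le C_M\cE_\e(f_0^\e)\to0 .
\end{equation}

\emph{Step 2. The acoustic interactions.} Let $J_\delta$ be the Fourier cutoff to $\delta\le|\xi|\le1/\delta$. We write $o_\delta(1)$ for quantities that tend to $0$ with $\delta$, uniformly in $\e$. By \eqref{fl1} and dominated convergence, $(1-J_\delta)\bar f$ and $(1-J_\delta)\fac$ are $o_\delta(1)$ in $Y(I)\cap L^\infty(I;\cH^{1/2})$.

For fixed $\delta$, \eqref{str} with $p=4$ and Bernstein's inequality show that $J_\delta\fac\to0$ in $L^4L^\infty\cap L^4L^6$. Also $J_\delta(\bar f,\fac)$ is bounded in $L^4L^2$. So the product of these two functions, which has bounded spectrum, tends to $0$ in $L^2H^{1/2}$. By \eqref{law} we conclude that
\begin{equation}\label{acvan}
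\|\fac\otimes(\bar f,\fac)\|_{L^2(I;H^{1/2})}+\|\fac\|_{L^4(I;L^6)}\to0\qquad\text{as }\e\to0 .
\end{equation}

\emph{Step 3. Closing the bootstrap.} Choose a microscopic $h_\delta$ with $\|h_\delta-f_0^\perp\|_{\cH^{1/2}}\le\delta$ and $\jb v^{1+\vartheta}h_\delta\in H^{3/2}$. For $\e\le\delta$, let $g$ be given by \eqref{g} with $J=J_\delta$ and $h=h_\delta$.

By \eqref{dtU}, $\partial_tU\in L^2(I;H^{-1/2})$. Moreover
\[
|\hat W|\lesssim\|U\|^2,\qquad|\partial_t\hat W|\lesssim\jb\xi^{1/2}\|U\|_{H^{1/2}}\|\partial_tU\|_{H^{-1/2}}.
\]
Hence, for fixed $\delta$, $J_\delta\cK$ is bounded in $L^2_{t,\xi}$ and $J_\delta\Xi$ is bounded in $L^2L^2\cap L^\infty L^2$. In particular $\e J_\delta z$ is $O(\e)$ in $L^\infty\cH^{1/2}$, and $\e J_\delta\PP z$ is $O(\e)$ in $Y$. The last two terms of \eqref{res} are $o_\delta(1)$. Now \eqref{stabest} with $r=\frac12$, together with \eqref{res}, \eqref{errs}, \eqref{Bsmall} and \eqref{acvan}, gives
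\begin{equation}\label{final}
\limsup_{\e\to0}\big\{\|f^\e-g\|_{X^{1/2}(0,T_\e)}+\|\PP f^\e-m\|_{Y(0,T_\e)}\big\}=o_\delta(1).
\end{equation}
The second term does not depend on $\delta$, so it tends to $0$. For small $\e$ we thus have $\cB\le\delta_*/2$ and $\|\PP f^\e\|_Y\le M-\frac12$ on $[0,T_\e)$. If $T_\e<\infty$, Lemma \ref{local} extends the solution beyond $T_\e$, and \eqref{boot} persists for a short time. Hence $T_\e=\sup I$ and the solution exists on all of $I$. Estimate \eqref{thm2a} is \eqref{Bsmall}. Uniqueness and nonnegativity come from Lemma \ref{local}.

\emph{Step 4. Convergence.} We have
\[
g-m-\flay=(J_\delta-1)m+\e J_\delta z+e^{-tL/\e^2}(J_\delta h_\delta-f_0^\perp).
\]
The first and third terms are $o_\delta(1)$ in $L^\infty\cH^{1/2}$. So \eqref{final} and \eqref{acvan} give \eqref{thm2b}. Next,
\[
\frac1\e(f^\e-\flay)^\perp-J_\delta z^\perp=\frac1\e(f^\e-g)^\perp+\frac1\e e^{-tL/\e^2}(J_\delta h_\delta-f_0^\perp).
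\]
By \eqref{final} and Lemma \ref{prelim}(3), the upper limit as $\e\to0$ of the $L^2H^{1/2}V$ norm of the right-hand side is $o_\delta(1)$. The two test functions in \eqref{thm2c} are microscopic, and $j,\omega\in L^2(I;H^{1/2})$. So \eqref{zmom} gives \eqref{thm2c}.

Finally, for $T<T^*$, \eqref{final} gives
\[
\liminf_{\e\to0}\|\nabla\PP f^\e\|_{L^4(0,T;L^2)}\ge\|\nabla\bar f\|_{L^4(0,T;L^2)}-C\|f_0\|_{\cH^{1/2}}.
\]
The last assertion of the theorem follows from Lemma \ref{fluid}.
\end{proof}

\subsection{Convergence Rate}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here constants may depend on the data and on $I$. By \eqref{hyp2}, $\|w_1f_0^\e\|_{H^1}$ is bounded. Hence $f_0\in\cH^1$ and $\jb v^{1+\vartheta}f_0^\perp\in H^1$. By \eqref{thm2a}, $\cB\lesssim\e^{1/2}$. We apply Proposition \ref{stab} with $r=0$, $J=\chi$ and $h=f_0^\perp$.

By Lemma \ref{fluid}, $\Xi$ is bounded in $L^\infty L^2\cap L^2H^1$. So $\partial_tU\in L^2L^2$ by \eqref{dtU}. Also
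\[
\big\||D|^{-1}\partial_tW\big\|\lesssim\|\partial_tW\|_{L^{6/5}}\lesssim\|U\|_{L^3}\|\partial_tU\| .
\]
Thus $\cK$ is bounded in $L^2_{t,\xi}$, and $\|z\|_{L^\infty\cH^0}+\|\PP z\|_{Y^0}\lesssim1$. Since $1-\chi\le\e|D|$,
\[
\|(1-\chi)(m+\flay)\|_{L^\infty\cH^0}+\|(1-\chi)m\|_{Y^0}+\|(1-\chi)W\|_{L^2L^2}+\|(1-\chi)(n\nabla\phi)\|_{L^1L^2}\lesssim\e .
\]
Inserting these bounds into \eqref{res}, \eqref{stabest} and \eqref{errs}, we obtain
\[
\sup_I\|f^\e-m-\flay\|_{\cH^0}\lesssim\e+\|\fac\otimes(\bar f,\fac)\|_{L^2L^2}.
\]
If $\Pi_\pm f_0=0$, the last term vanishes. In general take $2<p\le4$ and $\frac1p+\frac1q=\frac12$. The inequality $\|a\|_{L^p}\lesssim\|a\|^{1-3/q}\|\nabla a\|^{3/q}$ shows that $\bar f$ and $\fac$ are bounded in $L^q(I;L^p)$. By H\"older's inequality and \eqref{str}, the last term is $O(\e^{1/p})$. Taking $p$ close to $2$ gives the stated rate.

Suppose finally that the error is $o(\e)$. Since $\jb{m,vq_1\sm}=0$, \eqref{thm2c} then forces $j=0$ on $I$, so $n$ is constant in time. But $\ddt\|n\|^2\le-2\sigma\|n\|^2$, and therefore $n_{f_0}=0$.
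\end{proof}

\end{document}
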